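\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathcal{H}_0}
\newcommand{\X}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dvg}{div}

\title[A short proof of the LDP for stochastic transport]{A short proof of zero-noise selection and Large Deviations in $L^\infty_tL^p_x$ for the stochastic transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

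\begin{document}

\begin{abstract}
Crippa, Luongo and Pappalettera proved that a vanishing Kraichnan noise selects the renormalized solution of the transport equation with Sobolev drift, and that for divergence-free drifts a uniform Large Deviations Principle holds in the non-separable space $L^\infty_t(L^2_x\cap L^p_x)$. We give a short proof of these theorems and of the well-posedness on which they rest. The upper bound is a union bound over finitely many exponential martingales, chosen by a deterministic compactness lemma. The lower bound follows from the upper bound by a Cameron--Martin shift. Pathwise uniqueness comes from the mean value inequality in dimension $d+2$. No regularity of solutions is used, and the Sobolev assumption on the divergence of the drift is removed.
\end{abstract}

\maketitle

\section{Introduction}
We study the effect of a small noise on the transport equation
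\begin{equation}\label{eq:TE}
\partial_t\rho+b\cdot\nabla\rho=0,\qquad \rho|_{t=0}=f\in L^2_x\cap L^p_x,
\end{equation}
on $[0,T]\times\R^d$, where $T<\infty$, $d\ge2$ and $p\in(1,\infty)$ are fixed. For a Sobolev drift with bounded divergence, DiPerna and Lions \cite{DL89} showed that \eqref{eq:TE} has exactly one renormalized solution. Unbounded weak solutions, however, need not be unique \cite{MS18,BCK24}. Crippa, Luongo and Pappalettera \cite{CLP25} proved that the zero-noise limit singles out the renormalized solution, and they determined the large deviations from it. Our aim is to give a simpler proof of their theorems.

The noise is that of Kraichnan \cite{Kra68}. Fix $\alpha\in(0,1/2)$, let $P_\eta$ be the orthogonal projection onto $\eta^\perp$, and set
\[
Q(z):=\int_{\R^d}e^{iz\cdot\eta}P_\eta\,\mu(d\eta),\qquad \mu(d\eta):=\frac{Z_Q\,d\eta}{(1+|\eta|^2)^{d/2+\alpha}},
\]
with $Z_Q$ chosen so that $Q(0)=2I_d$. On a filtered probability space satisfying the usual conditions, let $W$ be a Wiener process with covariance operator $\mathcal Qv:=Q*v$. Its Cameron--Martin space $\HH$, normed by $\|\mathcal Q^{-1/2}\cdot\|_{L^2_x}$, consists of the divergence-free fields in $H^{d/2+\alpha}_x$. We write $W=\sum_k\sigma_kW^k$, with $\{\sigma_k\}$ an orthonormal basis of $\HH$ and $\{W^k\}$ independent Brownian motions. Denote by $\langle\cdot,\cdot\rangle$ the product of $L^2_x$ and by $\|\cdot\|_r$ the norm of $L^r_x$. For $v\in (L^2_x)^d$ and $h\in\HH$ we have
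\begin{equation}\label{eq:noise}
\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y),\quad
\langle\mathcal Qv,h\rangle_{\HH}=\langle v,h\rangle,\quad
\sum_k\langle v,\sigma_k\rangle^2=\|\mathcal Qv\|_{\HH}^2\le C\|v\|_2^2.
\end{equation}

For $\eps\in(0,1)$, the equation $d\rho+b\cdot\nabla\rho\,dt+\eps\circ dW\cdot\nabla\rho=0$ is understood in It\^o form. A \emph{solution} is a progressively measurable process $\rho\in L^\infty_\omega L^\infty_tL^2_x$, with continuous paths in some $H^{-s}_x$, such that for each $\phi\in C_c^\infty(\R^d)$, almost surely for all $t$,
\begin{equation}\label{eq:STE}
\langle\rho_t,\phi\rangle=\langle f,\phi\rangle+\int_0^t\langle\rho_s,\dvg(b_s\phi)+\eps^2\Delta\phi\rangle\,ds+\eps\sum_k\int_0^t\langle\rho_s,\sigma_k\cdot\nabla\phi\rangle\,dW^k_s.
\end{equation}
Our assumption on the drift is
\begin{equation}\label{eq:b}
b\in L^\infty_tW^{1,q}_x,\qquad \frac d{2(1-\alpha)}<q\le2,\qquad \Lambda:=\|\dvg b\|_{L^1_tL^\infty_x}<\infty.
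\end{equation}
By Sobolev embedding, it implies $b\in L^\infty_t(L^2_x\cap L^{q_*}_x)$ for some $q_*>d$. In \cite{CLP25} it is also required that $\dvg b\in L^\infty_tH^\vartheta_x$ for some $\vartheta>0$, which we do not need. The following preliminary result is proved in the Appendix.

\begin{prop}\label{prop:wp}
Assume \eqref{eq:b}. For every $\eps\in(0,1)$ and $f\in L^2_x$, equation \eqref{eq:STE} has a pathwise unique solution $\rho^{\eps,f}$. It is adapted to the augmented filtration of $W$, and for every $r\in(1,\infty]$, almost surely,
\begin{equation}\label{eq:Lr}
\sup_{t\le T}\|\rho^{\eps,f}_t\|_r\le e^{\Lambda/r}\|f\|_r.
\end{equation}
\end{prop}

\subsection{Main results}
We norm $L^2_x\cap L^p_x$ by $\|f\|_{2,p}:=\|f\|_2+\|f\|_p$. Let $B$ be its closed unit ball with the strong topology, and let $\mathcal B$ be its closed ball of radius $e^\Lambda$ with the weak topology. The space $\mathcal B$ is compact. It is metrized by $d_{\mathcal B}(x,y):=\sum_{j\ge1}2^{-j}|\langle x-y,e_j\rangle|$, where $\{e_j\}$ is an orthonormal basis of $L^2_x$. On the set $C([0,T];\mathcal B)$ we consider the two distances
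\[
d_{\mathcal E}(u,v):=\sup_td_{\mathcal B}(u_t,v_t)\ \le\ d_{\mathscr E}(u,v):=\sup_t\|u_t-v_t\|_2+\sup_t\|u_t-v_t\|_p,
\]
and we call $\mathcal E$ and $\mathscr E$ the resulting metric spaces. The first is Polish and the second is not separable.

In \cite{CLP25}, the distance of $\mathcal E$ also contains weighted negative Sobolev norms. Since $L^2_x$ embeds compactly in those weighted spaces, the embeddings are uniformly continuous on $\mathcal B$. The two versions of $d_{\mathcal E}$ are therefore uniformly equivalent, and the statements below are the same for both.

Let $\U:=L^2_t\HH$. For $f\in B$ and $g\in\U$, let $S(f,g)$ be the renormalized solution of \eqref{eq:TE} with drift $b+g$. The first result is the selection theorem \cite[Theorem 1.2]{CLP25}.

\begin{thm}\label{thm:conv}
Assume \eqref{eq:b} and let $f^\eps\to f$ in $B$ as $\eps\downarrow0$. Then $d_{\mathcal E}(\rho^{\eps,f^\eps},S(f,0))\to0$ in probability. If $\dvg b=0$, the same is true with $d_{\mathscr E}$.
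\end{thm}

To describe the deviations from this limit, define the rate function and its level sets by
\begin{equation}\label{eq:I}
I_f(u):=\inf\big\{\tfrac12\|g\|_\U^2:\ g\in\U,\ u=S(f,g)\big\},\qquad \Phi_f^m:=\{u:I_f(u)\le m\}.
\end{equation}
We use the same notions of uniformity as \cite{BD19,CLP25}.

\begin{definition}
Let $\X$ be $\mathcal E$ or $\mathscr E$. The rate function has compact level sets on compacts if $\Phi^M_K:=\bigcup_{f\in K}\Phi^M_f$ is compact in $\X$ for all compact $K\subset B$ and all $M<\infty$. The uniform Large Deviations Principle (LDP) holds on $\X$ if, in addition, for all such $K,M$ and all $\delta>0$,
\begin{align}
\limsup_{\eps\downarrow0}\ \sup_{f\in K}\ \sup_{0\le m\le M}\big(\eps^2\log\PP\{d_\X(\rho^{\eps,f},\Phi^m_f)\ge\delta\}+m\big)&\le0,\label{eq:UB}\\
\liminf_{\eps\downarrow0}\ \inf_{f\in K}\ \inf_{u\in\Phi^M_f}\big(\eps^2\log\PP\{d_\X(\rho^{\eps,f},u)<\delta\}+I_f(u)\big)&\ge0.\label{eq:LB}
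\end{align}
The uniform Laplace Principle holds on $\X$ if the rate function has compact level sets on compacts and, for all compact $K\subset B$ and all $h\in C_b(\X)$,
\begin{equation}\label{eq:LP}
\lim_{\eps\downarrow0}\ \sup_{f\in K}\Big|\eps^2\log\EE\big[e^{-h(\rho^{\eps,f})/\eps^2}\big]+\inf_{\X}(h+I_f)\Big|=0.
\end{equation}
\end{definition}

The next two statements are \cite[Theorems 1.4 and 1.7]{CLP25}. The second is the main theorem of that paper.

\begin{thm}\label{thm:weak}
Assume \eqref{eq:b}. Then the uniform Laplace Principle and the uniform LDP hold on $\mathcal E$.
\end{thm}

\begin{thm}\label{thm:strong}
Assume \eqref{eq:b} and $\dvg b=0$. Then the uniform LDP holds on $\mathscr E$.
\end{thm}

We treat both topologies at once. By linearity it suffices to consider bounded data, and for these the argument has three ingredients.
\begin{enumerate}
\item To each test function $\varphi$ we attach a functional $J_\varphi$ of the path. A deterministic lemma shows that if finitely many suitable $J_\varphi$ are at most slightly larger than $m$, then the path is close to $\Phi^m_f$. When $\dvg b=0$, uniform convexity makes it close in $\mathscr E$.
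\item Along the solution, each $J_\varphi$ is controlled by an exponential martingale. A finite union bound gives \eqref{eq:UB}, and the case $m=0$ is Theorem \ref{thm:conv}.
\item The case $m=0$ for the drift $b+g$, with $g$ deterministic, gives \eqref{eq:LB} after a change of measure.
\end{enumerate}
The strong topology is thus dealt with path by path, so its lack of separability causes no difficulty. We need no tightness, Skorokhod representation, variational formula, random controls, dissipation measure, or Sobolev regularity of solutions. Beyond textbook analysis and stochastic calculus, we use only the deterministic theory of \cite{DL89} and stochastic flows with smooth coefficients. The regularity of solutions and the dissipation measure are also the subject of separate statements in \cite{CLP25}, which we do not revisit.

\subsection{Bibliographic discussion}
Selection of the renormalized solution by vanishing diffusivity was proved in \cite{BCC22}. For vanishing noise, the only earlier proof of the theorems above that we know of is the one in \cite{CLP25}. It adapts the weak convergence method of \cite{BDM08} to the space $\mathscr E$, and it obtains strong convergence from a local energy balance. We keep two of its ideas: the reduction to bounded data, and the use of the norms conserved by the limit. Deducing strong convergence from conserved norms goes back, for transport equations, to \cite{DL89}; see \cite{CCS21,NSW21} for inviscid limits.

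Exponential martingales with a Riesz representation for the upper bound, and a change of measure for the lower bound, form the classical scheme of Kipnis, Olla and Varadhan \cite{KOV89}. See \cite{Mar10,GHW23} for its use for SPDEs. Here Lemma \ref{lem:compact} takes the place of the exponential tightness and minimax arguments that usually accompany it. The passage to the Laplace Principle is Varadhan's lemma, whose uniform versions are discussed in \cite{Sal19}.

Coghi and Maurelli \cite{CM23} discovered that Kraichnan noise is coercive in the $\dot H^{-1}$ balance. Galeati, Grotto and Maurelli \cite{GGM24} treated other negative Sobolev norms through the asymptotics of a Fourier flux function. The uniqueness proof of \cite{CLP25} combines these asymptotics with paraproduct estimates. Our Appendix starts from the same flux identity, but applies it to a mollified $L^2_x$ energy. Mollified energies are used in \cite{DGP25,GLP26} to prove regularity, and in \cite{GLP26} the noise absorbs the commutator of the drift, as it does here. The integration by parts in Lemma \ref{lem:drift} is the one familiar from weak-strong uniqueness for the Euler equations; Bagnara and Galeati \cite{BG26} used it with Kraichnan noise. We have not seen elsewhere the observation in Lemma \ref{lem:flux} that the sign of the flux is a mean value inequality in $\R^{d+2}$.

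\section{Convergence to Renormalized Solutions}\label{sec:conv}
From now on $\X$ stands for $\mathcal E$ or, when $\dvg b=0$, for either of $\mathcal E$ and $\mathscr E$.

Call a drift $b$ \emph{admissible} if $b\in L^1_tL^2_x\cap L^1_tW^{1,1}_{\rm loc}$ and $\dvg b\in L^1_tL^\infty_x$. Drifts satisfying \eqref{eq:b} are admissible. If $b$ is admissible and $g\in\U$, then $b+g$ is admissible and has the same divergence. Since $L^1_tL^2_x\subset L^1_tL^1_x+L^1_tL^\infty_x$, the results of \cite[Theorems II.2--II.4]{DL89} apply to admissible drifts. They give the following facts, for $f\in L^2_x\cap L^p_x$ and $g\in\U$.
\begin{itemize}
\item[(DL1)] The renormalized solution $S(f,g)$ exists, is unique, belongs to $C_t(L^2_x\cap L^p_x)$ and is linear in $f$. It satisfies $\|S(f,g)_t\|_r\le e^{\Lambda/r}\|f\|_r$ for $r\in\{2,p,\infty\}$. If $\dvg b=0$, equality holds for $r\in\{2,p\}$.
\item[(DL2)] If $f$ is also bounded, then $S(f,g)$ is the unique weak solution in $L^\infty_t(L^2_x\cap L^\infty_x)$ with drift $b+g$ and datum $f$.
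\end{itemize}

Let $B_\infty:=B\cap L^\infty_x$, which is dense in $B$ by truncation. For $m\ge0$ and $f\in B$ put
\begin{gather*}
\U_m:=\{g\in\U:\tfrac12\|g\|_\U^2\le m\},\qquad \Gamma^m_f:=\{S(f,g):g\in\U_m\},\\
\mathcal A_f:=\Big\{u\in\mathcal E:\ u_0=f,\ \ \sup_t\|u_t\|_r\le e^{\Lambda/r}\|f\|_r\ \text{ for }r\in\{2,p,\infty\}\Big\}.
\end{gather*}
The set $\mathcal A_f$ contains every $S(f,g)$, and it is closed in $\mathcal E$ by lower semicontinuity of norms. All three theorems will follow from the next estimate. The event in it is measurable by Lemma \ref{lem:meas}, whose proof is independent of this section.

\begin{lem}\label{lem:main}
Let $b$ be admissible, $f\in B_\infty$, $m\ge0$ and $\delta>0$. There are $C,c>0$ such that for every $\eps\in(0,1)$ and every solution $\rho$ of \eqref{eq:STE}, on any filtered probability space, whose paths lie almost surely in $\mathcal A_f$,
\[
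\PP\{d_\X(\rho,\Gamma^m_f)\ge\delta\}\le Ce^{-(m+c)/\eps^2}.
\]
\end{lem}

Under \eqref{eq:b}, the lemma applies to $\rho^{\eps,f}$ by \eqref{eq:Lr}. Moreover, uniqueness gives $\rho^{\eps,f}-\rho^{\eps,f'}=\rho^{\eps,f-f'}$. Hence \eqref{eq:Lr} and (DL1) yield, for $f,f'\in B$ and $g\in\U$,
\begin{equation}\label{eq:lip}
d_\X(\rho^{\eps,f},\rho^{\eps,f'})\le e^\Lambda\|f-f'\|_{2,p}\ \text{ a.s.},\qquad d_\X(S(f,g),S(f',g))\le e^\Lambda\|f-f'\|_{2,p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conv}, given Lemma \ref{lem:main}]
Fix $\delta>0$ and choose $f'\in B_\infty$ with $e^\Lambda\|f-f'\|_{2,p}<\delta$. For small $\eps$ we also have $e^\Lambda\|f^\eps-f'\|_{2,p}<\delta$. Since $\Gamma^0_{f'}=\{S(f',0)\}$, the lemma and \eqref{eq:lip} give
\[
\PP\{d_\X(\rho^{\eps,f^\eps},S(f,0))\ge3\delta\}\le\PP\{d_\X(\rho^{\eps,f'},S(f',0))\ge\delta\}\le Ce^{-c/\eps^2}.\qedhere
\]
\end{proof}

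\subsection{A deterministic compactness criterion}
In the rest of this section $b$ is only assumed admissible. Fix a countable $\mathbb Q$-vector space $\mathscr D\subset C_c^\infty(\R^d)$ that is dense in $C_c^\infty(\R^d)$ for the norm $\|\phi\|_2+\|\nabla\phi\|_\infty$. This norm controls $\dvg((b+g)\phi)$ in $L^1_tL^2_x$ for each $g\in\U$. Let $\Theta:=T\mathbb Q\cap[0,T]$, and let $\mathscr T$ be the countable $\mathbb Q$-vector space of step functions
\[
\varphi=\sum_{i=1}^N\one_{(t_{i-1},t_i]}\phi_i,\qquad t_0<\dots<t_N\ \text{in }\Theta,\quad\phi_i\in\mathscr D.
\]
For $u\in\mathcal E$ and $\varphi\in\mathscr T$ define
\begin{align*}
L_t(u,\varphi)&:=\sum_{i=1}^N\langle u_{t_i\wedge t}-u_{t_{i-1}\wedge t},\phi_i\rangle-\int_0^t\langle u_s,\dvg(b_s\varphi_s)\rangle\,ds,\\
G_t(u,\varphi)&:=\mathcal Q(u_t\nabla\varphi_t)\in\HH,\\
J_\varphi(u)&:=\sup_{t\le T}\Big(L_t(u,\varphi)-\frac12\int_0^t\|G_s(u,\varphi)\|_{\HH}^2\,ds\Big).
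\end{align*}
Both $L$ and $G$ are linear in $\varphi$. We record two further properties.

First, by \eqref{eq:noise}, $u$ is a weak solution with drift $b+g$ and datum $u_0$ if and only if
\begin{equation}\label{eq:weak}
L_t(u,\varphi)=\int_0^t\langle G_s(u,\varphi),g_s\rangle_{\HH}\,ds\qquad\text{for all }\varphi\in\mathscr T,\ t\le T.
\end{equation}
It is enough to check this for $t=T$. Indeed, $\varphi=\one_{(0,s]}\phi$ then gives the weak formulation at time $s\in\Theta$ with test function $\phi\in\mathscr D$, and it extends to all $s$ and $\phi$ by continuity and density.

Second, for each $\varphi\in\mathscr T$,
\begin{equation}\label{eq:cont}
u^n\to u\text{ in }\mathcal E\quad\Longrightarrow\quad L_T(u^n,\varphi)\to L_T(u,\varphi)\ \text{ and }\ \|G(u^n,\varphi)-G(u,\varphi)\|_\U\to0.
\end{equation}
Indeed, the operator $v\mapsto\mathcal Q(v\nabla\phi)$ from $L^2_x$ to $\HH$ is compact, because its adjoint $h\mapsto h\cdot\nabla\phi$ is compact by Rellich's theorem. So $G_t(u^n,\varphi)\to G_t(u,\varphi)$ in $\HH$ for each $t$, and both limits follow by dominated convergence.

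\begin{lem}\label{lem:compact}
Let $f\in B_\infty$ and $m\ge0$. Suppose that $u^n\in\mathcal A_f$ and that $\limsup_nJ_\varphi(u^n)\le m$ for every $\varphi\in\mathscr T$. Then a subsequence of $\{u^n\}$ converges in $\X$ to an element of $\Gamma^m_f$.
\end{lem}

\begin{proof}
\emph{Step 1: Convergence in $\mathcal E$.} Since $\mathcal B$ is compact, we may assume that $u^n_s$ converges in $\mathcal B$ for every $s\in\Theta$. Fix $\phi\in\mathscr D$ and an integer $k\ge1$, and put $s_i:=iT/k^2$. For $\varphi=\pm k\one_{(s_i,s_{i+1}]}\phi$ and $t\in[s_i,s_{i+1}]$, the definition of $J_\varphi$ gives
\[
\pm k\langle u^n_t-u^n_{s_i},\phi\rangle\le J_\varphi(u^n)+C_\phi k^2(s_{i+1}-s_i)+ke^\Lambda\int_{s_i}^{s_{i+1}}\|\dvg(b_s\phi)\|_2\,ds,
\]
with $C_\phi$ independent of $n$ and $k$. For fixed $k$ only finitely many $\varphi$ occur, so
\[
\limsup_n\ \max_i\sup_{t\in[s_i,s_{i+1}]}|\langle u^n_t-u^n_{s_i},\phi\rangle|\le\frac{m+C_\phi T}{k}+e^\Lambda\max_i\int_{s_i}^{s_{i+1}}\|\dvg(b_s\phi)\|_2\,ds.
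\]
The right-hand side tends to $0$ as $k\to\infty$, and each $\langle u^n_{s_i},\phi\rangle$ converges. Hence the functions $t\mapsto\langle u^n_t,\phi\rangle$ form a Cauchy sequence in the uniform norm. By density the same holds for every $\phi\in L^2_x$. Thus $u^n$ converges in $\mathcal E$ to some $u\in\mathcal A_f$.

\emph{Step 2: The limit belongs to $\Gamma^m_f$.} Apply the hypothesis to $\tau\varphi$, with $\tau\in\mathbb Q$, and use \eqref{eq:cont}. This gives
\[
\tau L_T(u,\varphi)-\tfrac12\tau^2\|G(u,\varphi)\|_\U^2\le m.
\]
Optimizing in $\tau$, we find $|L_T(u,\varphi)|\le\sqrt{2m}\,\|G(u,\varphi)\|_\U$ for all $\varphi\in\mathscr T$. The map $G(u,\varphi)\mapsto L_T(u,\varphi)$ is therefore well defined. It extends by continuity to a linear functional of norm at most $\sqrt{2m}$ on a closed real subspace of $\U$. By the Riesz theorem there is $g\in\U_m$ with $L_T(u,\varphi)=\langle G(u,\varphi),g\rangle_\U$ for all $\varphi\in\mathscr T$. By \eqref{eq:weak}, $u$ is a weak solution with drift $b+g$ and datum $f$. It is bounded because $u\in\mathcal A_f$, so $u=S(f,g)$ by (DL2).

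\emph{Step 3: Convergence in $\mathscr E$ when $\dvg b=0$.} Let $r\in\{2,p\}$. By compactness of $[0,T]$, it suffices to prove that $\|u^n_{t_n}-u_{t_n}\|_r\to0$ along any subsequence and for any times $t_n\to t$. By Step 1, $u^n_{t_n}\rightharpoonup u_t$ in $L^r_x$. Since $\Lambda=0$, the definition of $\mathcal A_f$ and (DL1) give
\[
\|u^n_{t_n}\|_r\le\|f\|_r=\|u_t\|_r.
\]
As $L^r_x$ is uniformly convex, $u^n_{t_n}\to u_t$ strongly. Finally, $u_{t_n}\to u_t$ strongly by (DL1).
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}: a finite union bound}
Enumerate $\mathscr T=\{\varphi^1,\varphi^2,\dots\}$. There is an integer $n\ge1$ such that
\begin{equation}\label{eq:finite}
u\in\mathcal A_f,\quad\max_{j\le n}J_{\varphi^j}(u)\le m+\frac1n\qquad\Longrightarrow\qquad d_\X(u,\Gamma^m_f)<\delta.
\end{equation}
Otherwise, choosing a counterexample $u^n$ for each $n$ would contradict Lemma \ref{lem:compact}.

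Now let $\rho$ be as in the statement, and let $\varphi\in\mathscr T$. Applying \eqref{eq:STE} on each step of $\varphi$, we obtain
\[
L_t(\rho,\varphi)=\eps Y_t+\eps^2\int_0^t\langle\rho_s,\Delta\varphi_s\rangle\,ds,\qquad Y_t:=\sum_k\int_0^t\langle\rho_s,\sigma_k\cdot\nabla\varphi_s\rangle\,dW^k_s.
\]
By \eqref{eq:noise}, the quadratic variation of $Y$ is $[Y]_t=\int_0^t\|G_s(\rho,\varphi)\|^2_{\HH}ds$. Set
\[
Z_t:=\exp\big(\eps^{-1}Y_t-\tfrac12\eps^{-2}[Y]_t\big),\qquad c_\varphi:=e^\Lambda\|\Delta\varphi\|_{L^1_tL^2_x}.
\]
Then $J_\varphi(\rho)\le\eps^2(c_\varphi+\log\sup_tZ_t)$. The process $Z$ is a positive continuous supermartingale with $Z_0=1$, so the maximal inequality gives
\[
\PP\{J_\varphi(\rho)>\ell\}\le e^{c_\varphi}e^{-\ell/\eps^2},\qquad\ell\ge0.
\]
Take $\ell=m+1/n$ and sum over $\varphi^1,\dots,\varphi^n$. In view of \eqref{eq:finite}, this proves the lemma with $c=1/n$ and $C=\sum_{j\le n}\exp(c_{\varphi^j})$. \qed

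\section{Measurability and Stability}
A solution with paths in $\mathcal E$ is a continuous process in the compact metric space $\mathcal B$, and hence a Borel random variable in $\mathcal E$. The events we consider involve its distance from subsets of the separable space $C_t(L^2_x\cap L^p_x)$. They are measurable by the following observation, also made in \cite[Section 3.1]{CLP25}.

\begin{lem}\label{lem:meas}
If $F\subset\X$ is non-empty and separable, then $d_\X(\cdot,F)$ is a Borel function on $\mathcal E$.
\end{lem}
\begin{proof}
For fixed $v$, the function $d_\X(\cdot,v)$ is lower semicontinuous on $\mathcal E$, because norms are weakly lower semicontinuous. Take the infimum over $v$ in a countable dense subset of $F$.
\end{proof}

We give $\U_m$ the weak topology, for which it is compact and metrizable.

\begin{lem}\label{lem:stab}
The map $S:B\times\U_m\to\X$ is continuous. The infimum in \eqref{eq:I} is attained whenever it is finite, so that $\Phi^m_f=\Gamma^m_f$. The rate function has compact level sets on compacts in $\X$.
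\end{lem}
\begin{proof}
By \eqref{eq:lip} and the density of $B_\infty$, continuity follows if $u^n:=S(f,g^n)\to S(f,g)$ whenever $f\in B_\infty$ and $g^n\rightharpoonup g$ in $\U_m$. By \eqref{eq:weak} and Young's inequality, $J_\varphi(u^n)\le\frac12\|g^n\|_\U^2\le m$. By Lemma \ref{lem:compact}, every subsequence has a further subsequence converging in $\X$ to some $u\in\mathcal A_f$. By \eqref{eq:cont} we can pass to the limit in $L_T(u^n,\varphi)=\langle G(u^n,\varphi),g^n\rangle_\U$. Then \eqref{eq:weak} and (DL2) give $u=S(f,g)$.

It follows that any weak limit point of a minimizing sequence in \eqref{eq:I} is a minimizer. Consequently $\Phi^M_K=S(K\times\U_M)$, which is compact when $K$ is.
\end{proof}

\section{Large Deviations Principles}
In this section we assume \eqref{eq:b}.

\subsection{The uniform LDP in $\mathcal E$ and $\mathscr E$}
\begin{proof}[Proof of Theorem \ref{thm:strong} and of the LDP in Theorem \ref{thm:weak}]
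The condition on level sets holds by Lemma \ref{lem:stab}. Fix a compact set $K\subset B$, $M<\infty$ and $\delta>0$. Choose a finite set $K'\subset B_\infty$ such that each $f\in K$ has some $f'\in K'$ with $e^\Lambda\|f-f'\|_{2,p}\le\delta/4$.

\emph{Upper bound.} By \eqref{eq:lip} and Lemmas \ref{lem:main} and \ref{lem:stab}, for each $m\ge0$ there is $C_m$ such that, for all $\eps\in(0,1)$,
\begin{equation}\label{eq:UB2}
\sup_{f\in K}\PP\{d_\X(\rho^{\eps,f},\Phi^m_f)\ge\delta\}\le\max_{f'\in K'}\PP\{d_\X(\rho^{\eps,f'},\Phi^m_{f'})\ge\delta/2\}\le C_me^{-m/\eps^2}.
\end{equation}
Given $\gamma>0$, round each $m\in[0,M]$ down to a multiple of $\gamma$. This enlarges the event and leaves only finitely many constants $C_m$. So the left-hand side of \eqref{eq:UB} is at most $\gamma$, and \eqref{eq:UB} follows.

\emph{Lower bound at one path.} Let $f'\in B_\infty$ and $v\in\Phi^M_{f'}$. We claim that, for all sufficiently small $\eps$,
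\begin{equation}\label{eq:LB1}
\PP\{d_\X(\rho^{\eps,f'},v)<\delta/4\}\ge\tfrac14e^{-I_{f'}(v)/\eps^2}.
\end{equation}
Write $v=S(f',g)$ with $\frac12\|g\|_\U^2=I_{f'}(v)$, and set
\[
g^k_t:=\langle g_t,\sigma_k\rangle_{\HH},\qquad\tilde W^k_t:=W^k_t-\frac1\eps\int_0^tg^k_s\,ds,\qquad\zeta:=\sum_k\int_0^Tg^k_s\,d\tilde W^k_s.
\]
By Girsanov's theorem \cite[Theorem 10.14]{DPZ14}, the $\tilde W^k$ are independent Brownian motions under an equivalent probability $\PP^\eps$, for which
\[
\frac{d\PP}{d\PP^\eps}=\exp\Big(-\frac\zeta\eps-\frac{\|g\|_\U^2}{2\eps^2}\Big).
\]
Under $\PP^\eps$, the process $\rho^{\eps,f'}$ solves \eqref{eq:STE} with noise $\tilde W$ and admissible drift $b+g$, and its paths still lie in $\mathcal A_{f'}$. Let $E^\eps$ be the event in \eqref{eq:LB1}. Lemma \ref{lem:main}, applied to the drift $b+g$ with $m=0$, shows that $\PP^\eps(E^\eps)\ge3/4$ for small $\eps$. Also $\PP^\eps\{\zeta\le0\}\ge1/2$, since $\zeta$ is a centered Gaussian variable under $\PP^\eps$. Thus $E^\eps\cap\{\zeta\le0\}$ has $\PP^\eps$-probability at least $1/4$. On this event $d\PP/d\PP^\eps\ge e^{-I_{f'}(v)/\eps^2}$, which proves \eqref{eq:LB1}.

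\emph{Uniform lower bound.} For each $f'\in K'$, write $\Phi^M_{f'}$ as a finite union of non-empty compact sets of diameter at most $\delta/4$. In each of them choose a minimizer $v$ of the lower semicontinuous function $I_{f'}$. There is $\eps_0>0$ such that \eqref{eq:LB1} holds for these finitely many pairs $(f',v)$ whenever $\eps<\eps_0$.

Let $f\in K$ and $u=S(f,g)\in\Phi^M_f$, with $\frac12\|g\|_\U^2=I_f(u)$. Then $u':=S(f',g)$ belongs to one of the chosen compact sets, whose minimizer $v$ satisfies $I_{f'}(v)\le I_{f'}(u')\le I_f(u)$. By \eqref{eq:lip}, almost surely $d_\X(\rho^{\eps,f},u)\le d_\X(\rho^{\eps,f'},v)+3\delta/4$. Therefore
\begin{equation}\label{eq:LB2}
\PP\{d_\X(\rho^{\eps,f},u)<\delta\}\ge\tfrac14e^{-I_f(u)/\eps^2}\qquad\text{for all }\eps<\eps_0,\ f\in K,\ u\in\Phi^M_f.
\end{equation}
This implies \eqref{eq:LB}.
\end{proof}

\subsection{The uniform Laplace Principle}
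\begin{proof}[End of the proof of Theorem \ref{thm:weak}]
Let $K\subset B$ be compact and $h\in C_b(\mathcal E)$. After adding a constant, we may assume $0\le h\le M$ for some $M>0$. Then $V_f:=\inf(h+I_f)\le h(S(f,0))\le M$, and the infimum is attained on $\Phi^M_f$. Fix an integer $n\ge1$ and put $\gamma:=M/n$. Since $\Phi^M_K$ is compact, there is $\delta>0$ such that $|h(u)-h(v)|\le\gamma$ whenever $v\in\Phi^M_K$ and $d_{\mathcal E}(u,v)<\delta$. Applying \eqref{eq:LB2} at a minimizer of $h+I_f$, we get, for $\eps<\eps_0$ and $f\in K$,
\[
\EE\big[e^{-h(\rho^{\eps,f})/\eps^2}\big]\ge\tfrac14e^{-(V_f+\gamma)/\eps^2}.
\]

For the opposite inequality, let $E_j:=\{d_{\mathcal E}(\rho^{\eps,f},\Phi^{j\gamma}_f)<\delta\}$ for $0\le j\le n$, and let $E_{-1}:=\emptyset$ and $E_{n+1}:=\Omega$. For $0\le j\le n+1$ we have $h(\rho^{\eps,f})\ge V_f-(j+1)\gamma$ on $E_j$. By \eqref{eq:UB2}, we also have $\PP(E_{j-1}^c)\le Ce^{-(j-1)\gamma/\eps^2}$, with $C$ independent of $\eps$ and $f\in K$. Summing over the sets $E_j\setminus E_{j-1}$ gives
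\[
\EE\big[e^{-h(\rho^{\eps,f})/\eps^2}\big]\le C(n+2)\,e^{-(V_f-2\gamma)/\eps^2}.
\]
Letting $\eps\downarrow0$ and then $n\to\infty$ proves \eqref{eq:LP}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:wp}}
Throughout the Appendix we assume \eqref{eq:b}. Recall that $b\in L^\infty_tL^{q_*}_x$ with $q_*>d$. The H\"older and Sobolev inequalities, together with $Q(0)=2I_d$, give
\begin{equation}\label{eq:H-2}
\|\dvg(b_t\psi)\|_2\le\big(C+\|\dvg b_t\|_\infty\big)\|\psi\|_{H^2_x},\qquad\sum_k\|\sigma_ku\|_2^2=2d\,\|u\|_2^2.
\end{equation}
Hence, for any progressively measurable $\rho\in L^\infty_\omega L^\infty_tL^2_x$, the right-hand side of \eqref{eq:STE} defines a continuous It\^o process in $H^{-2}_x$.

\subsection{Pathwise uniqueness}
For $\lambda\ge1$ let $\langle\xi\rangle_\lambda:=(\lambda^2+|\xi|^2)^{1/2}$. We mollify with the operator $A:=(1-\lambda^{-2}\Delta)^{-1}$, whose symbol is $a(\xi):=\lambda^2\langle\xi\rangle_\lambda^{-2}$. For $u\in L^2_x$, with unitary Fourier transform $\hat u$, define
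\[
N(u):=2\langle u,\Delta Au\rangle+\sum_k\|A^{1/2}\dvg(\sigma_ku)\|_2^2,\qquad
D(u):=\int_{\R^d}\frac{\lambda^2|\xi|^2}{\langle\xi\rangle_\lambda^{2+2\alpha}}|\hat u(\xi)|^2\,d\xi.
\]
For fixed $\lambda$, both are continuous quadratic forms on $L^2_x$. The form $N$ is the contribution of the noise to the evolution of $\langle\rho,A\rho\rangle$.

\begin{lem}\label{lem:flux}
There is $c=c(d,\alpha)>0$ such that $N(u)\le-cD(u)$ for all $u\in L^2_x$ and $\lambda\ge1$.
\end{lem}
\begin{proof}
By continuity we may take $u\in C_c^\infty(\R^d)$. From \eqref{eq:noise} and the definition of $Q$,
\[
\sum_k|\xi\cdot\widehat{\sigma_ku}(\xi)|^2=\int|P_\eta\xi|^2|\hat u(\xi-\eta)|^2\,\mu(d\eta),\qquad2|\xi|^2=\int|P_\eta\xi|^2\,\mu(d\eta).
\]
Multiply the first identity by $a(\xi)$, integrate, and replace $\xi$ by $\xi+\eta$. Since $P_\eta(\xi+\eta)=P_\eta\xi$, we obtain
\[
N(u)=\int F(\xi)|\hat u(\xi)|^2\,d\xi,\qquad F(\xi):=\int|P_\eta\xi|^2\big(a(\xi+\eta)-a(\xi)\big)\,\mu(d\eta).
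\]

Fix $\xi\ne0$. We claim that every sphere $\{|\eta|=r\}$ gives a non-positive contribution to $F(\xi)$. Let $\theta$ be the angle between $\eta$ and $\xi$. Then $|P_\eta\xi|^2=|\xi|^2\sin^2\theta$, while the surface measure carries the weight $\sin^{d-2}\theta$. Since $\mu$ is radial, the contribution of the sphere is a positive multiple of
\[
\int_0^\pi\Big(\frac1{\lambda^2+|\xi|^2+r^2+2r|\xi|\cos\theta}-\frac1{\lambda^2+|\xi|^2}\Big)\sin^d\theta\,d\theta.
\]
Now $\sin^d\theta$ is the weight of the surface measure in $\R^{d+2}$. Consider $w(y):=(\lambda^2+|y|^2)^{-1}$ on $\R^{d+2}$, and a point $y_0$ with $|y_0|=|\xi|$. Up to a positive factor, the last integral is the average of $w-w(y_0)$ over the sphere of radius $r$ centered at $y_0$. Since $d\ge2$,
\[
\Delta_{\R^{d+2}}w(y)=-\frac{2(d-2)|y|^2+2(d+2)\lambda^2}{(\lambda^2+|y|^2)^3}\le0.
\]
The claim is thus the mean value inequality for superharmonic functions.

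We may therefore discard the spheres with $r<3\langle\xi\rangle_\lambda$. On the remaining ones $|\xi+\eta|\ge2\langle\xi\rangle_\lambda$, so $a(\xi+\eta)\le a(\xi)/4$. The spherical average of $|P_\eta\xi|^2$ is $\frac{d-1}d|\xi|^2$, and $\mu\{|\eta|\ge R\}\ge c'R^{-2\alpha}$ for $R\ge1$, with $c'=c'(d,\alpha)>0$. Hence
\[
F(\xi)\le-\frac34\,\frac{d-1}d\,a(\xi)|\xi|^2\,\mu\{|\eta|\ge3\langle\xi\rangle_\lambda\}\le-c\,\frac{\lambda^2|\xi|^2}{\langle\xi\rangle_\lambda^{2+2\alpha}}.\qedhere
\]
\end{proof}

We turn to the drift. Let $\kappa:=2-2\alpha-d/q$. The lower bound on $q$ in \eqref{eq:b} says exactly that $\kappa>0$.

\begin{lem}\label{lem:drift}
There is $C=C(d,q)$ such that, for almost every $t$ and all $u\in L^2_x$ and $\lambda\ge1$,
\[
2\langle u,\dvg(b_tAu)\rangle\le3\|\dvg b_t\|_\infty\|u\|_2^2+C\lambda^{-\kappa}\|\nabla b_t\|_q\,D(u).
\]
\end{lem}
\begin{proof}
Let $\psi:=Au$, so that $u=\psi-\lambda^{-2}\Delta\psi$ and $\|\psi\|_2\le\|u\|_2$. By \eqref{eq:H-2}, both sides of the inequality are continuous in $\psi\in H^2_x$, so we may take $\psi\in C^\infty_c(\R^d)$. Integration by parts gives
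\[
2\langle u,\dvg(b_t\psi)\rangle=\int(2u\psi-\psi^2)\dvg b_t\,dx+\lambda^{-2}\int\Big(2\sum_{i,j}\partial_ib^j_t\,\partial_i\psi\,\partial_j\psi-|\nabla\psi|^2\dvg b_t\Big)dx.
\]
The first term is at most $3\|\dvg b_t\|_\infty\|u\|_2^2$. The second is at most $C\lambda^{-2}\|\nabla b_t\|_q\|\nabla\psi\|_{2q'}^2$, where $q'$ is the conjugate exponent of $q>1$. By the Sobolev embedding $\dot H^{d/(2q)}_x\subset L^{2q'}_x$,
\[
\lambda^{-2}\|\nabla\psi\|_{2q'}^2\le C\int\frac{\lambda^2|\xi|^{2+d/q}}{\langle\xi\rangle_\lambda^4}|\hat u|^2\,d\xi\le C\int\frac{\lambda^2|\xi|^2}{\langle\xi\rangle_\lambda^{2+2\alpha+\kappa}}|\hat u|^2\,d\xi\le C\lambda^{-\kappa}D(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of pathwise uniqueness]
The difference $\rho$ of two solutions is a solution with $f=0$. Let $A_R$ be the multiplier with symbol $a\one_{\{|\xi|\le R\}}$. Apply It\^o's formula to $\langle\rho,A_R\rho\rangle$, which is a continuous quadratic form on $H^{-2}_x$. The martingale term has bounded quadratic variation by \eqref{eq:H-2}, so it has mean zero. Take expectations and let $R\to\infty$. We use that $A_R\rho\to A\rho$ boundedly in $H^2_x$, and monotone convergence in the sum over $k$. The result is
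\[
\EE\langle\rho_t,A\rho_t\rangle=\EE\int_0^t\Big(2\langle\rho_s,\dvg(b_sA\rho_s)\rangle+\eps^2N(\rho_s)\Big)ds.
\]
For large $\lambda$ we have $C\lambda^{-\kappa}\|\nabla b\|_{L^\infty_tL^q_x}\le c\,\eps^2$, and then Lemmas \ref{lem:flux} and \ref{lem:drift} give
\[
\EE\langle\rho_t,A\rho_t\rangle\le3\int_0^t\|\dvg b_s\|_\infty\,\EE\|\rho_s\|_2^2\,ds.
\]
As $\lambda\to\infty$, the left-hand side increases to $\EE\|\rho_t\|_2^2$. By Gronwall's lemma and the continuity of paths, $\rho\equiv0$ almost surely.
\end{proof}

\subsection{Strong existence}
This is the usual construction by smoothing and weak compactness. Let $\chi_n$ be standard radial mollifiers, and put
\[
b^n:=\chi_n*b,\qquad\sigma^n_k:=\chi_n*\sigma_k,\qquad f^n:=\chi_n*(f\one_{\{|x|\le n\}}).
\]
The fields $\sigma_k^n$ are divergence-free, with covariance $Q^n=\chi_n*\chi_n*Q$. By isotropy $Q^n(0)=2c_nI_d$, and $c_n\to1$. The functions $b^n$ and $Q^n$ are bounded together with all their spatial derivatives. By \cite[Chapter 4]{Kun90}, the equation
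\[
dX_t=b^n_t(X_t)\,dt+\eps\sum_k\sigma^n_k(X_t)\circ dW^k_t,\qquad X_0(x)=x,
\]
then generates a flow of smooth diffeomorphisms adapted to $W$, which satisfies Liouville's formula
\[
\det\nabla X_t=\exp\int_0^t\dvg b^n_s(X_s)\,ds\le e^\Lambda.
\]
The It\^o and Stratonovich forms of this equation agree, because $\sum_k\sigma^n_k\cdot\nabla\sigma^n_k=\dvg\sum_k\sigma^n_k\otimes\sigma^n_k=0$.

Set $\rho^n_t:=f^n\circ X_t^{-1}$. A change of variables gives $\|\rho^n_t\|_r\le e^{\Lambda/r}\|f\|_r$ and
\[
\langle\rho^n_t,\phi\rangle=\int f^n\,\phi(X_t)\det\nabla X_t\,dx.
\]
It\^o's formula and the stochastic Fubini theorem, applied to the last integral, show that $\rho^n$ satisfies \eqref{eq:STE} with $f^n,b^n,\sigma^n_k,c_n\Delta$ in place of $f,b,\sigma_k,\Delta$.

Consider the closed subspace of $L^2(\Omega\times[0,T];L^2_x)$ formed by the processes that are progressively measurable for the augmented filtration of $W$. Along a subsequence, $\rho^n$ converges weakly in this space to some $\tilde\rho$. For each $r$, the bound $\|\tilde\rho_t\|_r\le e^{\Lambda/r}\|f\|_r$ holds for almost every $(\omega,t)$, because it defines a closed convex set.

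To pass to the limit in the equation, note that $\dvg b\in L^\infty_tL^q_x\cap L^1_tL^\infty_x\subset L^2_tL^2_x$. Hence $\dvg(b^n\phi)\to\dvg(b\phi)$ in $L^2_tL^2_x$. In the stochastic term,
\[
\langle\rho^n,\sigma^n_k\cdot\nabla\phi\rangle=\langle\chi_n*(\rho^n\nabla\phi),\sigma_k\rangle,\qquad\chi_n*(\rho^n\nabla\phi)\rightharpoonup\tilde\rho\,\nabla\phi\ \text{ in }L^2_{\omega,t,x}.
\]
By \eqref{eq:noise} and the It\^o isometry, the map $v\mapsto\sum_k\int_0^\cdot\langle v,\sigma_k\rangle\,dW^k$ is bounded and linear into $L^2(\Omega\times[0,T])$, hence weakly continuous. So every term converges weakly in $L^2(\Omega\times[0,T])$, and for each $\phi$ the process $\tilde\rho$ satisfies \eqref{eq:STE} for almost every $(\omega,t)$.

Let $\rho$ be the continuous $H^{-2}_x$-valued process defined by the right-hand side of \eqref{eq:STE}, with $\tilde\rho$ in the integrals. Testing with a countable set of functions $\phi$ that is dense in $H^2_x$, we see that $\rho=\tilde\rho$ for almost every $(\omega,t)$. Thus $\rho$ is a solution. The $L^r_x$ bounds extend to all times by continuity in $H^{-2}_x$ and lower semicontinuity of the norms. This proves \eqref{eq:Lr} and completes the proof of Proposition \ref{prop:wp}. \qed

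\end{document}
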